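\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mcL}{{\mathcal L}}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\mcN}{{\mathcal N}}
\newcommand{\mcV}{{\mathcal V}}
\newcommand{\Vod}{{\mathcal V}_{\mathrm{od}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\unil}{UNil}

\begin{document}

\title[Gauss sums and the infinite dihedral group]{Gauss sums and the surgery obstruction groups\\ of the infinite dihedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

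\begin{abstract}
We give a short, elementary proof of the Connolly--Davis computation of the Witt group of $2$--primary quadratic linking forms over $\Z[t]$, for both involutions and with its Verschiebung action. A normal form of rank at most four supplies the generators, and Gauss sums modulo $t^n-1$ detect every reduced class. The computation of Cappell's groups $\unil_*(\Z;\Z^\pm,\Z)$ follows.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{intro}

Connolly and Davis \cite{CD} finished the calculation of the surgery obstruction groups of $D_\infty=\Z_2*\Z_2$ by computing a Witt group of linking forms over $\Z[t]$. Our purpose is to give a simpler proof of their theorem. We first recall where the problem comes from. The main result is Theorem \ref{main}, and its consequences are \ref{versch}, \ref{four} and \ref{calc}.

A manifold that is homotopy equivalent to a connected sum need not split accordingly. When both summands have fundamental group $\Z_2$, Cappell's obstruction to splitting lies in one of the groups $\unil_n(\Z;\Z^\pm,\Z^\pm)$, which are summands of the $L$--groups of $D_\infty$ \cite{Ca1,Ca2}. Farrell \cite{Fa} showed that these groups are killed by $4$. In the oriented case, Connolly and Ko\'zniewski \cite{CK} computed them for $n$ even, and Connolly and Ranicki \cite{CR} did so for $n$ odd, up to an extension problem. Connolly and Davis solved that problem and also treated the non-oriented case. Banagl and Ranicki \cite{BR} gave a second computation in the oriented case, based on chain bundles and twisted $Q$--groups.

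Write $\Z[t^\pm]$ for the polynomial ring with the involution $\bar t=\pm t$, and omit the sign $+$. Let $N^\pm L_n(\Z)$ be the kernel of the map $L_n(\Z[t^\pm])\to L_n(\Z)$ given by $t\mapsto0$. Then
\begin{equation}\label{unil}
\unil_n(\Z;\Z^\pm,\Z)\cong N^\pm L_n(\Z).
\end{equation}
This is \cite[Theorem A]{CR} for the sign $+$, and it is observed in \cite{CD} that the same proof covers the sign $-$. We use \eqref{unil} only to translate the final answer.

The substitutions $V_k\colon t\mapsto t^k$ make the Witt groups of $\Z[t]$ into modules over the Verschiebung algebra $\mcV=\Z[V_2,V_3,V_5,\dots]$. For $\Z[t^-]$ one must take $k$ odd, and the algebra is $\Vod=\Z[V_3,V_5,\dots]$. Both algebras act on polynomials by substitution. As in \cite{CD}, $[t\Z_2[t]]$ is the $\mcV$--module $t\Z_2[t]$ in which $V_k$ acts by substitution for $k$ odd and by zero for $k$ even.

Let $R=\Z[t^\pm]$ and $\eps=\pm1$. We write $\mcL_\eps(R)$ for the Witt group of $2$--primary $\eps$--quadratic linking forms over $R$ (see Section \ref{defs}). A class is \emph{reduced} if it vanishes under $t\mapsto0$, and the reduced classes form the subgroup $\tL_\eps(R)$. Thus $\tL_+(R)$ is the group $\tL(R,\langle2\rangle)$ of \cite{CD}. The group $R_\eps=\{a\in R:\eps\bar a=a\}$ is spanned by the monomials whose degree modulo $2$ lies in the following set $I$.
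\[
\begin{array}{c|cccc}
(R,\eps)&(\Z[t],+)&(\Z[t],-)&(\Z[t^-],+)&(\Z[t^-],-)\\ \hline
I&\{0,1\}&\emptyset&\{0\}&\{1\}
\end{array}
\]

\begin{definition}
For $p,g\in R_\eps$, let $\mcN_{p,g}$ be the linking form on the free $\Z_2[t]$--module with basis $e,f$ for which
\[
b(e,e)=p/2,\quad b(e,f)=1/2,\quad b(f,f)=0,\qquad q(e)=p/2,\quad q(f)=g.
\]
It depends only on $p$ modulo $4$ and $g$ modulo $2$. We denote its Witt class by $[p,g]$.
\end{definition}

Parts (1) and (2) of the next theorem are the main theorem of \cite{CD} (Theorem 1.7 there). The same proof gives part (3).

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item The formulas $j_1(tp)=[tp,1]$ and $j_2(tp)=[1,tp]-[t,p]$ define a $\mcV$--isomorphism
\[
j_1+j_2\colon\ \frac{t\Z_4[t]}{(2V_2-2)t\Z_4[t]}\oplus[t\Z_2[t]]\longrightarrow\tL_+(\Z[t]).
\]
\item The formula $t^2p(t^2)\mapsto[t^2p(t^2),1]$ defines a $\Vod$--isomorphism $t^2\Z_2[t^2]\to\tL_+(\Z[t^-])$.
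\item The formula $t^2p(t^2)\mapsto[tp(t^2),t]$ defines a $\Vod$--isomorphism $t^2\Z_2[t^2]\to\tL_-(\Z[t^-])$, and $\tL_-(\Z[t])=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{versch}
The module $\tL_+(\Z[t])$ is the direct sum of the cyclic modules generated by $j_1(t)$, with annihilator $\langle4,2V_2-2\rangle$, and by the $j_2(t^{2^k})$ for $k\ge0$, with annihilator $\langle2,V_2\rangle$. Each $\tL_\eps(\Z[t^-])$ is free over $\Vod/\langle2\rangle$ on the images of $t^2,t^4,t^8,\dots$.
\end{cor}

\begin{proof}
The map $V_k\mapsto t^k$ identifies $\mcV$ with $t\Z[t]$, and every positive integer is uniquely an odd number times a power of $2$.
\end{proof}

\begin{cor}\label{four}
The class $[t,1]\in\tL_+(\Z[t])$ has order $4$.
\end{cor}

In Section \ref{even} we pass to $L$--groups and obtain the whole table of \cite[Theorem 1.10]{CD}.

\begin{thm}\label{calc}
The groups $N^\pm L_n(\Z)\cong\unil_n(\Z;\Z^\pm,\Z)$ are as follows.
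\[
\begin{array}{c|c|c}
n \bmod 4&NL_n(\Z)&N^-L_n(\Z)\\ \hline
0&0&\Vod/\langle2\rangle\\
1&0&\bigoplus_{k\ge1}\Vod/\langle2\rangle\\
2&\mcV/\langle2,V_2-1\rangle&\Vod/\langle2\rangle\\
3&\mcV/\langle4,2V_2-2\rangle\oplus\bigoplus_{k\ge0}\mcV/\langle2,V_2\rangle&\bigoplus_{k\ge1}\Vod/\langle2\rangle
\end{array}
\]
\end{thm}

The proof of Theorem \ref{main} has two ingredients. The first is a normal form.

\begin{thm}\label{normal}
Every element of $\tL_\eps(R)$ equals $\sum_{i\in I}[p_i,t^i]$ for some $p_i\in R_\eps$, with $p_0(0)=0$ if $0\in I$.
\end{thm}

The second is to reduce a form modulo $t^n-1$, transfer it to $\Z$, and take its Gauss sum. These invariants are defined on forms of every exponent, and their values on the generators form a triangular system.

The proof in \cite{CD} first establishes a d\'evissage theorem, using characteristic elements, an analysis of modules of exponent four, and a tower of auxiliary Witt groups. It then appeals to a separate computation of $L_0(\Z_2[t])$ by linearization and the Arf invariant. Our proof of Theorem \ref{main} needs none of these steps, and none of the chain bundle theory of \cite{CR,BR}. It uses only textbook algebra.

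Several ideas do come from those papers. The forms $\mcN_{p,g}$ and the relations of Section \ref{formal} are essentially those of \cite[Section 4]{CD}. The equations \eqref{two} occur, for a different purpose, in \cite[Section 5]{CD}, and a single Gauss sum, at $t=1$, is used in \cite[Section 3]{CD} to find an element of order $4$. Studying $q$ on a Lagrangian of $b$, as we do in Section \ref{nf}, is the idea behind the linking Arf invariant of \cite{BR}. What we believe to be new is the direct reduction to the normal form and the detection of the whole group by Gauss sums.

\section{Definitions}\label{defs}

Fix $R=\Z[t^\pm]$ and $\eps$. We will often use that $\{a+\eps\bar a:a\in R\}=2R_\eps$, and that neither $\eps$ nor the involution is visible modulo $2$.

Except in Section \ref{even}, $R$--modules are finitely generated and killed by a power of $2$. A module $M$ has \emph{length one} if $M\cong F_0/F_1$ with $F_1\subset F_0$ free of finite rank. Put $M^\wedge=\Hom_R(M,R[\frac12]/R)$, with $R$ acting through the involution.

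\begin{definition}
An \emph{$\eps$--quadratic linking form} $m=(M,b,q)$ consists of a length one module $M$ and maps $b\colon M\times M\to R[\frac12]/R$ and $q\colon M\to R_\eps[\frac12]/2R_\eps$, such that $x\mapsto b(x,-)$ is an isomorphism $M\to M^\wedge$ and
\begin{gather*}
b(y,x)=\eps\overline{b(x,y)},\qquad q(x)\equiv b(x,x)\bmod R,\qquad q(rx)=r\bar r\,q(x),\\
q(x+y)-q(x)-q(y)=b(x,y)+\eps\overline{b(x,y)}.
\end{gather*}
In the last expression the same representative of $b(x,y)$ is used twice.
\end{definition}

A submodule $L$ is a \emph{$b$--Lagrangian} if $L=L^\perp$, and a \emph{Lagrangian} if in addition $q(L)=0$. The Witt group $\mcL_\eps(R)$ is the monoid of isometry classes under orthogonal sum, modulo the forms that have a Lagrangian. The same definitions apply over $\Z$. A \emph{subLagrangian} is a submodule $S\subset S^\perp$ such that $q(S)=0$ and $M/S$ has length one.

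The following standard facts are proved in the Appendix.

\begin{prop}\label{facts}\leavevmode
\begin{enumerate}
\item A module has length one if and only if each $r\in R\smallsetminus2R$ acts injectively on it, if and only if it has a finite filtration with quotients $R/2R$. Hence length one passes to submodules and extensions, and a length one module killed by $2$ is free over $\Z_2[t]$.
\item The functor $M\mapsto M^\wedge$ is an exact duality on length one modules.
\item Let $m=(M,b,q)$ be a linking form. Every quotient $M/X^\perp$ has length one. If $S\subset S^\perp$ and $M/S$ has length one, then $b$ induces an isomorphism $M/S^\perp\cong S^\wedge$ and a nonsingular pairing on $S^\perp/S$. If $S$ is a subLagrangian, the induced form $m_S$ on $S^\perp/S$ has the same Witt class as $m$.
\end{enumerate}
\end{prop}

\section{Gauss sums and the proof of Corollary \ref{four}}\label{gauss}

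We consider two kinds of pairs consisting of a polynomial $F$ and an additive map $\theta\colon R\to\Z$.
\begin{itemize}
\item[(a)] $F=t$, and $\theta(a)=a(0)$.
\item[(b)] $F=t^n-1$, and $\theta(\sum a_kt^k)=\sum_{k\equiv s\ (\mathrm{mod}\ n)}a_k$. Here $n\ge1$, $\overline{t^n}=t^n$ and $s\in I$.
\end{itemize}
In both cases $\theta$ kills the multiples of $F$, and the pairing $\theta(xy)$ on $R/FR$ has a permutation matrix in the monomial basis. Extend $\theta$ linearly to $R[\frac12]$.

For $N$ of length one, let $N_F$ be the finite group $N/FN$. Since $F$ acts injectively, $N\mapsto N_F$ is exact. Composition with $\theta$ gives an isomorphism
\begin{equation}\label{dual}
(N^\wedge)_F\cong\Hom(N_F,\Q/\Z).
\end{equation}
Indeed, both sides are exact in $N$, so it is enough to take $N=R/2R$, where the map is given by the permutation matrix.

Put $\chi(z)=\exp(\pi\sqrt{-1}\,z)$ for $z\in\Q/2\Z$. In case (a) assume now that $\eps=1$. Then $\theta(\eps\bar a)=\theta(a)$ in both cases. For a linking form $m=(M,b,q)$, the function $\theta q$ descends to a map $M_F\to\Q/2\Z$ with
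\[
\theta q(x+y)=\theta q(x)+\theta q(y)+2\theta b(x,y).
\]
This is a transfer in the sense of Scharlau \cite{Sc}. Its Gauss sum is
\[
G(m)=|M_F|^{-1/2}\sum_{x\in M_F}\chi(\theta q(x)).
\]
We write $G_0$ in case (a) and $G_{n,s}$ in case (b). The next lemma is a classical property of Gauss sums; compare \cite{BM,Ta}.

\begin{lemma}\label{coset}
Let $L$ be a $b$--Lagrangian, and let $w\in M$ satisfy $2\theta b(w,l)=\theta q(l)\in\Q/2\Z$ for all $l\in L$. Then $G(m)=\chi(\theta q(w))$.
\end{lemma}

\begin{proof}
By \eqref{dual}, the sequence $0\to L\to M\to L^\wedge\to0$ gives an exact sequence
\[
0\to L_F\to M_F\xrightarrow{\ \theta b\ }\Hom(L_F,\Q/\Z)\to0.
\]
In particular $|M_F|=|L_F|^2$. For $l\in L$ we have $\theta q(l)\in\Z/2\Z$, so $\theta q(x+l)=\theta q(x)+2\theta b(x-w,l)$. The sum over a coset $x+L_F$ is therefore zero unless $x-w\in L_F$. The remaining coset contributes $|L_F|\,\chi(\theta q(w))$.
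\end{proof}

If $L$ is a Lagrangian we may take $w=0$. As $G$ is multiplicative under orthogonal sums, it is a homomorphism $\mcL_\eps(R)\to{\mathbb C}^\times$. The homomorphism $G_0$ is unchanged by the substitution $t\mapsto0$, so it is trivial on reduced classes.

\begin{lemma}\label{values}
Let $p=\sum p_kt^k$ and $g=\sum g_lt^l$ lie in $R_\eps$.
\begin{enumerate}
\item If $\overline{t^n}=t^n$ and $s\in I$, then $G_{2n,s}[p,g]=(-1)^c$, where $c$ is the sum of the $p_kg_l$ with $l\equiv s\pmod2$ and $n\mid k+l$.
\item If $(R,\eps)=(\Z[t],+)$ and $n$ is odd, then $G_{n,0}[p,g]=\chi\bigl(\frac12\theta(p\cdot g(u)^2)\bigr)$, where $u=t^{(n+1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{coset} with $L=Rf$ and $w=ve$. It gives $G[p,g]=\chi(\frac12\theta(pv\bar v))$ for any $v\in R$ such that
\begin{equation}\label{wu}
\theta(vy)\equiv\theta(gy^2)\pmod2\qquad\text{for all }y\in R.
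\end{equation}
Both sides of \eqref{wu} are additive in $y$.

(1) Take $v=(1+t^n)h$, where $h=\sum g_lt^{(l+s)/2}$, summed over $l\equiv s\pmod 2$. For $y=t^k$, each side of \eqref{wu} is the sum of the $g_l$ with $l+2k\equiv s\pmod{2n}$. Since $(1+t^n)^2\equiv2(1+t^n)$ modulo $F=t^{2n}-1$, we have
\[
v\bar v\equiv2(1+t^n)\sum_{l\equiv s\ (\mathrm{mod}\ 2)}g_lt^{l+s}\pmod{4,\ F}.
\]
Hence $\theta(pv\bar v)\equiv2c\pmod4$.

(2) Take $v=g(u)$. Then $u^2\equiv t$ modulo $F$, so $v^2\equiv g$ modulo $(2,F)$. As $n$ is odd, $\theta(a)\equiv\theta(a^2)\pmod2$ for all $a$. Putting $a=vy$ gives \eqref{wu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{four}]
We have $G_{1,0}[t,1]=\sqrt{-1}$, and $4[t,1]=0$ by Lemma \ref{rel}(1) below.
\end{proof}

\section{Relations among the forms $\mcN_{p,g}$}\label{formal}

The classes $[0,g]$ and $[p,0]$ vanish, because $Re$ and $Rf$, respectively, are Lagrangians.

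\begin{lemma}\label{rel}
For $p,p',g\in R_\eps$ and $r\in R$:
\begin{enumerate}
\item $[p,g]+[p',g]=[p+p',g]$, and hence $4[p,g]=0$;
\item $[r\bar rp,g]=[p,r\bar rg]$;
\item $[2p,g]=[2g,p]$;
\item $[2r\bar rg,g]=[r+\eps\bar r,g]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a sum of two forms, $e',f'$ denotes the basis of the second.

(1) In $\mcN_{p,g}\oplus\mcN_{p',g}$, the submodule $S=R(f+f')$ is a subLagrangian. The basis $e+e',f$ of $S^\perp/S$ identifies the induced form with $\mcN_{p+p',g}$.

(2) The elements $e+re'$ and $rf+f'$ span a Lagrangian of $\mcN_{r\bar rp,g}\oplus\mcN_{-p,r\bar rg}$.

(3) Interchange $e$ and $f$.

(4) If $p=2r\bar rg-(r+\eps\bar r)$, then $q(e+rf)=2r\bar rg=0$, so $e+rf$ spans a Lagrangian of $\mcN_{p,g}$.
\end{proof}

Let $D=\{d\ge1:\overline{t^d}=t^d\}$. This is the set of all positive integers for $\Z[t]$, and of the even ones for $\Z[t^-]$. Define reduced classes
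\[
x_{d,i}=[t^{d-i},t^i]\in\tL_\eps(R)\qquad(d\in D,\ i\in I).
\]

\begin{lemma}\label{xrel}
These classes satisfy
\begin{align}
&4x_{d,i}=0,\quad 2x_{d,1}=2x_{d,0}=2x_{2d,0}&&\text{if }(R,\eps)=(\Z[t],+),\label{relplus}\\
&2x_{d,i}=0&&\text{if }R=\Z[t^-].\label{relminus}
\end{align}
\end{lemma}

\begin{proof}
Let $d\ge1$. Lemma \ref{rel}(4), with $r=t^{d-i}$ and $g=t^i$, shows that $2x_{2d,i}$ equals $2x_{d,i}$ if $d\in D$, and $0$ otherwise. Repeated halving proves \eqref{relminus}, and reduces \eqref{relplus} to the equality $2x_{d,1}=2x_{d,0}$ for odd $d$. In that case $[2t^{d-1},t]=[2,t^d]=[2t^d,1]$ by parts (2) and (3).
\end{proof}

\section{Lagrangians of the pairing and the proof of Theorem \ref{normal}}\label{nf}

Let $m=(M,b,q)$ represent a reduced class. Its exponent is arbitrary.

\begin{lemma}\label{blag}
The form $m$ has a $b$--Lagrangian.
\end{lemma}

\begin{proof}
Choose a submodule $L$ maximal subject to $b(L,L)=0$. The pairing also vanishes on $L^{\perp\perp}$, so $L=L^{\perp\perp}$ and $M/L$ has length one. Thus $b$ is nonsingular on $W=L^\perp/L$. By maximality, $b(x,x)\ne0$ for every nonzero $x\in W$. We show that $W=0$.

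If $x\in W$ had order $2^k$ with $k\ge2$, then $b(2^{k-1}x,2^{k-1}x)$ would vanish. So $W$ is free over $\Z_2[t]$, with a unimodular symmetric form $\beta$ defined by $b=\beta/2$. The map $x\mapsto\beta(x,x)$ embeds $W$ linearly in $\Z_2[t]$, if $r$ acts on the target as multiplication by $r^2$. For this action the target is free on $1,t$. Hence $W$ has rank at most $2$.

The rank is even. Indeed, $|M/tM|$ is a square, because the form on $M/tM$ is Witt trivial over $\Z$; and $|M/tM|=|L/tL|^2\,|W/tW|$ by \eqref{dual}, because $M/L^\perp\cong L^\wedge$.

Suppose the rank is $2$, and let $\left(\begin{smallmatrix}a&c\\c&d\end{smallmatrix}\right)$ be the matrix of $\beta$. Then $a\ne0$. The determinant is $1$, so $ad=(1+c)^2$. The nonzero vector $x=(1+c,\,a)$ now has $\beta(x,x)=a(1+c)^2+da^2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Let $H=R_\eps/2R_\eps\subset\Z_2[t]$, with $r\in R$ acting as multiplication by $r^2$. This is a free $\Z_2[t]$--module on $\{t^i:i\in I\}$. On a $b$--Lagrangian $L$, the function $q$ is a linear map $L\to H$.

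\smallskip\noindent
\textbf{Step One.} \emph{We may assume that $q\colon L\to H$ is an isomorphism.}
Add to $m$ the Witt trivial forms $\mcN_{0,t^i}$ for $i\in I$, and adjoin their basis vectors $f$ to $L$. This makes $q\colon L\to H$ surjective. Its kernel $S$ is a subLagrangian, since $M/S$ is an extension of $M/L$ by $H$. Replace $m$ by $m_S$ and $L$ by $L/S$.

Now $L$ has a $\Z_2[t]$--basis $\{f_i:i\in I\}$ with $q(f_i)=t^i$. Since $M/L\cong L^\wedge$, there are elements $e_i\in M$ with $b(e_i,f_k)=\delta_{ik}/2$, and they give a $\Z_2[t]$--basis of $M/L$. If $0\in I$, then $w=e_0$ satisfies the hypothesis of Lemma \ref{coset} for $\theta(a)=a(0)$. Since $G_0(m)=1$, we conclude that
\begin{equation}\label{const}
\text{the constant term of }q(e_0)\text{ is }0\in\Q/2\Z.
\end{equation}

\smallskip\noindent
\textbf{Step Two.} \emph{It follows that $2M=0$.}
Write $2e_i=\sum_kc_{ik}f_k$ with $c_{ik}\in\Z_2[t]$, and put $c_{ik}=0$ if $i$ or $k$ is not in $I$. Then $2b(e_k,e_i)=c_{ik}/2$, so $c_{ik}=c_{ki}$ and $4q(e_i)=c_{ii}$ in $\Z_2[t]$. But also $4q(e_i)=q(2e_i)=\sum_kc_{ik}^2t^k$. Therefore
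\begin{equation}\label{two}
c_{00}+c_{00}^2=tc_{01}^2,\qquad c_{11}+tc_{11}^2=c_{01}^2.
\end{equation}
If the two sides of the first equation were nonzero, their degrees would have opposite parity. So $c_{01}=0$ and $c_{00}$ is constant, and then $c_{00}=0$ by \eqref{const}. The second equation gives $c_{11}=0$. Thus $2e_i=0$, and the $e_i,f_i$ form a $\Z_2[t]$--basis of $M$.

\smallskip\noindent
\textbf{Step Three.} \emph{The form splits.}
If $I=\{0,1\}$, add a multiple of $f_0$ to $e_1$ to make $b(e_0,e_1)=0$. Then $m=\bigoplus_{i\in I}\mcN_{p_i,t^i}$, where $q(e_i)=p_i/2$. By \eqref{const} we may choose $p_0$ with $p_0(0)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{prop}\label{pres}
The abelian group $\tL_\eps(R)$ is presented by the generators $x_{d,i}$ and the relations of Lemma \ref{xrel}. A reduced class is zero if all the Gauss sums of Lemma \ref{values} take the value $1$ on it.
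\end{prop}

\begin{proof}
The $x_{d,i}$ generate, by Theorem \ref{normal} and Lemma \ref{rel}(1). Let $\xi=\sum a_{d,i}x_{d,i}$ be an integer combination on which the Gauss sums are $1$. It suffices to deduce $\xi=0$ from the relations.

By Lemma \ref{values}(1), $G_{2n,s}(x_{d,i})$ is $-1$ if $i=s$ and $n\mid d$, and is $1$ otherwise. If some coefficient $a_{n,s}$ were odd, then one with $n$ maximal would give $G_{2n,s}(\xi)=-1$. So all the coefficients are even. By \eqref{relminus}, this finishes the case $R=\Z[t^-]$.

For $(\Z[t],+)$, the relations \eqref{relplus} now put $\xi$ in the form $\sum_{d\in E}2x_{d,0}$, where $E$ is a finite set of odd numbers. By Lemma \ref{values}(2), for $n$ odd, $G_{n,0}(2x_{d,0})$ is $-1$ if $n\mid d$, and is $1$ otherwise. If $E$ were nonempty, its largest element $n$ would give $G_{n,0}(\xi)=-1$. So $E$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
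(1) The map $j_1$ is a well-defined homomorphism by Lemmas \ref{rel}(1) and \ref{xrel}. The class $j_2(tp)$ is reduced and depends only on $p$ modulo $2$. By Lemma \ref{values}, the map $p\mapsto G_{2n,s}(j_2(tp))$ is a homomorphism, and $G_{n,0}(j_2(tp))=1$ for $n$ odd, because $u^2\equiv t$. So $j_2$ is additive, by Proposition \ref{pres}.

We have $j_1(t^d)=x_{d,0}$, and Lemma \ref{rel}(2) gives $j_2(t^d)=y_d$, where $y_d=(-1)^d(x_{d,0}-x_{d,1})$. In the generators $x_{d,0}$ and $y_d$, the defining relations \eqref{relplus} read
\[
4x_{d,0}=0,\qquad 2x_{2d,0}=2x_{d,0},\qquad 2y_d=0.
\]
These are exactly the defining relations among the monomials in the domain of $j_1+j_2$. Hence $j_1+j_2$ is bijective.

Since $V_k[p,g]=[p(t^k),g(t^k)]$, the map $j_1$ is $\mcV$--linear, and
\[
V_kj_2(t^d)=[1,t^{kd}]-[t^k,t^{kd-k}].
\]
By Lemma \ref{rel}(2), the last class is $[1,t^{kd}]$ for $k$ even and $[t,t^{kd-1}]$ for $k$ odd. So $V_kj_2(t^d)$ is $0$ for $k$ even and $j_2(t^{kd})$ for $k$ odd, as required.

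(2), (3) For $R=\Z[t^-]$ the set $I$ has a single element $i$, and the $x_{d,i}$ with $d$ even form a $\Z_2$--basis of $\tL_\eps(R)$. The stated maps are additive and send $t^d$ to $x_{d,i}$. For $k$ odd, $V_kx_{d,i}=x_{kd,i}$ by Lemma \ref{rel}(2) and \eqref{relminus}. Finally, $\tL_-(\Z[t])=0$ because $I$ is empty in that case.
\end{proof}

\section{Computation of $N^\pm L_n(\Z)$ and the proof of Theorem \ref{calc}}\label{even}

\subsection*{Odd dimensions}
We quote two general theorems. The first is the localization exact sequence \cite[Chapter 3]{Ra}, natural in $R$:
\[
L_{2k}(R[\tfrac12])\to\mcL_{(-1)^k}(R)\to L_{2k-1}(R)\to L_{2k-1}(R[\tfrac12]).
\]
The second is Karoubi's homotopy invariance \cite{Ka}: if $A$ is a regular ring with involution containing $\frac12$, then $L_n(A)\cong L_n(A[z])$, where $\bar z=z$. Take $A=R[\frac12]$ and use the Swan--Weibel homotopy $t\mapsto tz$. Evaluating at $z=1$ and $z=0$ shows that $t\mapsto0$ induces the identity on $L_n(A)$. The outer terms of the sequence thus have no reduced part, and
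\[
N^\pm L_3(\Z)\cong\tL_+(\Z[t^\pm]),\qquad N^\pm L_1(\Z)\cong\tL_-(\Z[t^\pm]).
\]
The odd rows of the table now follow from Theorem \ref{main} and Corollary \ref{versch}.

\subsection*{Even dimensions}
We find generators by Higman linearization, as in \cite{CK,CD}. Their independence will follow from Proposition \ref{pres}.

A nonsingular $(-\eps)$--quadratic form on $R^N$ is given by a matrix $\psi$ for which $\lambda=\psi-\eps\psi^*$ is invertible. Its quadratic function is $\mu(x)=x^*\psi x\in R/2R_\eps$. Let $K$ be the reduced Witt group of such forms; it is $N^\pm L_2(\Z)$ for $\eps=1$ and $N^\pm L_0(\Z)$ for $\eps=-1$. For $p,g\in R_\eps$, let $P_{p,g}$ be the form with $\psi=\left(\begin{smallmatrix}p&1\\0&g\end{smallmatrix}\right)$ in a basis $e,f$. It depends only on $p$ and $g$ modulo $2$.

\begin{lemma}\label{symp}
Every element of $K$ is a sum of classes $[P_{p,g}]$.
\end{lemma}

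\begin{proof}
Suppose $\psi$ has leading term $t^d\psi_d$ with $d\ge2$. Add the hyperbolic form $y^*z$ on $R^N\oplus R^N$, and substitute $y-\bar tx$ for $y$ and $z+t^{d-1}\psi_dx$ for $z$. This lowers the degree. So we may assume $\lambda=\lambda_0(1+t\nu)$ with $\lambda_0,\nu$ integer matrices. Here $\nu$ is nilpotent, since $\lambda$ is invertible, and it is self-adjoint up to sign for $\lambda_0$.

Let $U\subset\Q^N$ be a maximal $\nu$--invariant subspace on which $\lambda_0$ vanishes. Then $\nu$ is zero on $U^\perp/U$, since otherwise the image of its last nonzero power would enlarge $U$. Thus $U^\perp/U$ is anisotropic. It is also Witt trivial, as the class is reduced, so $U=U^\perp$. A basis $\{e_i\}$ of $U\cap\Z^N$ therefore spans a summand of $R^N$ of half rank on which $\lambda$ vanishes. Choose $f_k$ with $\lambda(e_i,f_k)=\delta_{ik}$, and replace each $f_k$ by $f_k+\eps\sum_i(f_i^*\psi f_k)e_i$. Then $\lambda(f_i,f_k)=0$, and the form is the sum of the $P_{\mu(e_i),\mu(f_i)}$.
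\end{proof}

The class $[P_{p,g}]$ is symmetric in $p$ and $g$, by the change of basis to $f,-\eps e$. It is additive in $p$, by the subLagrangian $R(f-f')$, and so it is killed by $2$. Moreover
\[
[P_{r\bar rp,g}]=[P_{p,r\bar rg}],\qquad[P_{p\bar pg,g}]=[P_{p,g}].
\]
Indeed, $e+re'$ and $\bar rf-f'$ span a Lagrangian of $P_{r\bar rp,g}\oplus P_{p,r\bar rg}$, and $e+pf$ spans one of $P_{p+p\bar pg,g}$.

Expand the sum in Lemma \ref{symp} into monomials. Its constant part vanishes, since the class is reduced. So $K$ is generated by the $z_{d,i}=[P_{t^{d-i},t^i}]$ with $d\in D$ and $i\in I$. These satisfy $z_{2d,i}=z_{d,i}$, and $z_{d,1}=z_{d,0}$ if $I=\{0,1\}$ and $d$ is odd. Thus $NL_0(\Z)=0$, and the groups $NL_2(\Z)$, $N^-L_2(\Z)$ and $N^-L_0(\Z)$ are spanned over $\Z_2$, respectively, by
\[
z_{k,0}=V_kz_{1,0},\qquad z_{2k,0}=V_kz_{2,0},\qquad z_{2k,1}=V_kz_{2,1}\qquad(k\text{ odd}).
\]
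Reduction modulo $2$, with $b=\lambda/2$ and $q=\mu$, defines a homomorphism $K\to\tL_+(\Z[t])$ which takes $[P_{p,g}]$ to $[2p,g]$. It carries each of the three families to the family $\{2x_{k,0}:k\text{ odd}\}$, which is $\Z_2$--independent by Proposition \ref{pres}. So each family is a basis. Together with $V_2z_{k,0}=z_{k,0}$ in $NL_2(\Z)$, this gives the even rows of the table.\qed

\appendix
\section{On length one modules and subLagrangians}

The facts in Proposition \ref{facts} are well known; see \cite[Chapter 3]{Ra} and the appendix of \cite{CD}.

\begin{proof}[Proof of Proposition \ref{facts}]
(1) Let $M=F_0/F_1$ have length one, with $2^kM=0$. Multiplication by $2^k$ embeds $M$ in $F_1/2^kF_1$, on which each $r\notin2R$ acts injectively. Next suppose that each such $r$ acts injectively on $M$, and put $M_i=\{x:2^ix=0\}$. Multiplication by $2^i$ embeds $M_{i+1}/M_i$ in $M_1$. So each $M_{i+1}/M_i$ is torsion free, hence free, over $\Z_2[t]$, and this gives the filtration. Finally, a module with such a filtration has length one by the horseshoe lemma.

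(2) We have $M^\wedge\cong\Ext^1_R(M,R)$, while $\Hom_R(M,R)=0=\Ext^2_R(M,R)$ for $M$ of length one. This proves exactness. The assertions that $M^\wedge$ has length one and that $M\to M^{\wedge\wedge}$ is an isomorphism are clear for $R/2R$. They follow in general by induction on the filtration.

(3) If $r\notin2R$ and $rx\in X^\perp$, then $x\in X^\perp$, since $r$ acts injectively on $R[\frac12]/R$. So $M/X^\perp$ has length one.

Let $S\subset S^\perp$, with $M/S$ of length one. By (2), the pairing $b$ gives the first of the following exact sequences, and the second is its dual:
\[
0\to S^\perp\to M\to S^\wedge\to0,\qquad 0\to S\to M\to(S^\perp)^\wedge\to0.
\]
By the second sequence, each element of $(S^\perp/S)^\wedge$ is $b(x,-)$ for some $x\in M$, unique modulo $S$. Necessarily $x\in S^\perp$. So $b$ is nonsingular on the length one module $S^\perp/S\subset M/S$. The second sequence also says that $S^{\perp\perp}=S$. Hence, if $q(S)=0$, the submodule $\{(x,x+S):x\in S^\perp\}$ is a Lagrangian of $(M,-b,-q)\oplus m_S$. Taking $S=0$ shows that $(M,-b,-q)$ represents $-[m]$, and so $[m_S]=[m]$.
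\end{proof}

\end{document}
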